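\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,float,hyperref}
\newcommand{\reg}{\mathsf{regret}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algo}{Algorithm}

\title{Fallbacks for Additively Competitive Secretaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Candidates with unknown values in $[0,1]$ arrive in random order, and one of them may be hired on the spot. The regret of a policy is the worst-case gap between the best value and the expected value of the hire. Mahdian, Mao, Sun, Wang and Wang placed the optimal regret between $0.152$ and $0.190$, using a policy that only hires a candidate who is the best so far.

We show that the optimal regret lies between $0.155$ and $0.169$. Our policy also hires the second- or third-best candidate so far when little time remains. It beats every monotone ``best-only pricing curve'', since we show that none of these has regret below $0.177$. Finally, we show that finite linear programs approximate the optimal regret, and yield policies that attain it, up to any prescribed error.
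\end{abstract}

\section{Introduction}

A decision maker who sees offers one at a time must weigh the current offer against those that may still come. In the secretary problem, the offers are chosen by an adversary and shown in a uniformly random order. The classical analysis compares the chosen value with the best one multiplicatively, and the optimal ratio is $1/e$ \cite{Lin61,Dyn63}.

When the values have a known range, one can instead ask how much value is lost. Mahdian, Mao, Sun, Wang and Wang \cite{MMSWW26} introduced this \emph{regret} version of the problem, with values in $[0,1]$. Their main result is a regret of $0.190$, obtained by a \emph{best-only pricing curve}. Such an algorithm picks a value if it is the best so far and clears a time-dependent price. They also gave lower bounds of $0.171$ for this class and $0.152$ for all algorithms. To our knowledge, these are the best previous bounds.

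Can an algorithm do better than all best-only pricing curves? In the classical problem there is no reason to pick a value that has already been beaten. Under additive regret there is one: a second-best value is worth much more than nothing. We show that this can be used to go below the barrier for the best-only class.

\subsection{Our Contribution}

Let $R^*$ be the optimal regret. We prove that
\[
0.155 \;\le\; R^* \;\le\; 0.169,
\]
which reduces the gap between the bounds from $0.038$ to $0.014$.

We start in Section~\ref{sec:warm} by computing regret incrementally, inserting the values from the largest to the smallest. This gives a short proof that monotone best-only pricing curves cannot achieve regret below $0.177$.

In Section~\ref{sec:main}, as our main result, we introduce \emph{pricing curves with fallback} and show that one of them has regret at most $0.169$. A best-only algorithm that skips the best value ends with nothing, so it must be quick to accept mediocre values. Our algorithm recovers part of that loss near the deadline, and can therefore wait longer at the start. Its regret still has an exact formula. We bound the contribution of all but the two largest values by a recursion in one variable, the running average. The proof ends in two small tables of rational numbers, each entry of which can be checked by hand.

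In Section~\ref{sec:lower} we prove the lower bound of $0.155$, using a distribution over six instances.

We do not find the exact value of $R^*$, and we do not claim that either bound is tight. However, Appendix~\ref{app:lp} shows that $R^*$ is computable: for every $\varepsilon>0$, a finite linear program gives $R^*$ up to $\varepsilon$, together with an algorithm of regret at most $R^*+\varepsilon$. These programs are very large, and our numerical bounds do not use them.

\subsection{Further Related Works}

\paragraph{Additive Guarantees for Optimal Stopping.}
Hill and Kertz studied the same gap when the distribution of the sequence is known. Its worst-case value is $1/4$ for independent values \cite{HK81} and $1/e$ under arbitrary dependence \cite{HK83}. For identically distributed values see \cite{HK82}, and \cite{GMZ24} for single-threshold rules.

\paragraph{Rank-Based Rules and Linear Programs.}
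Accepting worse relative ranks as the deadline approaches is a classical idea, used to minimize the expected rank \cite{CMRS64} and to select one of the few best candidates \cite{GZ66}. We combine it with the best-only pricing curves of \cite{MMSWW26}, and let the cutoff times depend on the best value seen. Our lower bound follows the plan of \cite{MMSWW26}, who apply backward induction to three nested instances. Linear programs for secretary policies appear in \cite{BJS14}.

\section{Preliminaries}

We use the model of \cite{MMSWW26}. An instance consists of values $1\ge x_1\ge\dots\ge x_n\ge0$, with independent arrival times $t_i$ that are uniform on $[0,1]$. An algorithm may pick one value, at the moment of its arrival, and receives $0$ if it picks none. We write $\reg(\vec x)$ for $x_1$ minus the expected value received. The regret of the algorithm is the supremum of $\reg(\vec x)$ over all $n$ and $\vec x$. The infimum of the regret over all randomized algorithms is $R^*$. Ties between values are broken by independent random tags. We write $m_k=(x_1+\dots+x_k)/k$.

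Algorithms may know $n$. Such an algorithm can generate the arrival times itself, so the model is equivalent to uniformly random order. We call an algorithm \emph{oblivious} if it uses the arrival times but not $n$. Our algorithms are oblivious, and the following lemma lets us restrict to oblivious algorithms in lower bounds as well.

\begin{lemma}\label{lem:pad}
Let $0\in Z\subseteq[0,1]$. Suppose that an algorithm has regret at most $R$ on $n$ values from $Z$ in random order. Then, for $k\le n$, some oblivious algorithm has regret at most $R+\binom k2/n$ on all instances with at most $k$ values from $Z$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into $n$ equal slots. Give the original algorithm the first value of each nonempty slot and a zero for each empty slot, and follow its decisions. Two values share a slot with probability at most $\binom k2/n$. Conditioned on no such collision, the original algorithm sees the instance, padded with zeros, in uniformly random order.
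\end{proof}

\section{Warm-up: The Limit of Best-Only Pricing Curves}\label{sec:warm}

A best-only pricing curve with a non-increasing price is described by a non-increasing function $\theta$. It picks a best-so-far value $x$ if $x$ arrives at time $\theta(x)$ or later. Let $u=1-\theta$. Throughout, a subscript $i$ on a function such as $\theta$ or $u$ denotes its value at $x_i$.

Insert $x_k$ into the instance $(x_1,\dots,x_{k-1})$. The outcome changes only if $x_k$ is picked. This happens when all $k$ values arrive after $\theta_k$ and $x_k$ arrives first, which has probability $u_k^k/k$. Without $x_k$, the next arrival would then have been picked, and its mean is $m_{k-1}$. Hence
\begin{equation}\label{eq:bo}
\reg(\vec x)=x_1\theta_1+\sum_{k=2}^n\frac{u_k^k}{k}(m_{k-1}-x_k).
\end{equation}
This is a rearrangement of the regret formula in \cite{MMSWW26}.

\begin{theorem}
Every best-only pricing curve with a non-increasing price has regret greater than $0.177$.
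\end{theorem}

\begin{proof}
Suppose that the regret is at most $0.177$. Apply \eqref{eq:bo} to one value $z$ and many copies of a value $y<z$. In the limit we get
\[
z\theta(z)+(z-y)\,h(\theta(y))\le0.177,\qquad\text{where } h(t)=1-t+t\ln t
\]
is decreasing. The single value $0.29$ forces $\theta(0.29)\le0.6104$, so $h(\theta(0.29))\ge0.0882$. The pair $(z,y)=(0.41,0.29)$ then gives $\theta(0.41)\le0.4059$, so $h(\theta(0.41))\ge0.2281$. The pair $(0.6,0.41)$ gives $\theta(0.6)\le0.2228$, so $h(\theta(0.6))\ge0.4426$. The pair $(1,0.6)$ now gives $0.17704\le0.177$, a contradiction.
\end{proof}

\section{Main Result: The Regret of Pricing Curves with Fallback}\label{sec:main}

In the argument above, the term $z\theta(z)$ arises because skipping the best value means losing all of it. We now reduce this loss. Let $\rho=0.169$. A \emph{pricing curve with fallback} has three functions $\theta,s,w\colon[\rho,1]\to[0,1]$ such that
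\begin{equation}\label{eq:adm}
\theta\text{ is non-increasing}\qquad\text{and}\qquad w\le s\le u:=1-\theta.
\end{equation}

\begin{algo}[Pricing Curve with Fallback]\label{alg}
Skip all values below $\rho$. When a value $x\ge\rho$ arrives at time $t$, let $b$ be the best value so far. Pick $x$ and stop if
\begin{itemize}
\item $x$ is the best so far and $t\ge\theta(x)$, or
\item $x$ is the second best so far and $t\ge1-s(b)$, or
\item $x$ is the third best so far and $t\ge1-w(b)$.
\end{itemize}
\end{algo}

Values below $\rho$ do not affect the algorithm, and if $x_1<\rho$ then the regret is below $\rho$. We therefore assume in this section that $x_n\ge\rho$.

\subsection{Regret Relaxation}

For $H\subseteq\{1,\dots,k-1\}$, let $m_{k,H}$ be the average of the values $x_i$ with $i<k$ and $i\notin H$. It is $0$ if there are no such values.

\begin{lemma}\label{lem:exact}
We have $\reg(\vec x)=x_1\theta_1+\sum_{k=2}^n\Delta_k$, where $\Delta_k=\sum_{|H|\le2}P_{k,H}\,(m_{k,H}-x_k)$ and
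\[
P_{k,\varnothing}=\frac{u_k^k}{k},\qquad
P_{k,\{i\}}=\frac{\theta_is_i^{k-1}}{k-1},\qquad
P_{k,\{i,j\}}=\frac{\theta_i(1-s_i)w_i^{k-2}}{k-2}\quad(i<j).
\]
\end{lemma}

\begin{proof}
Insert $x_k$ into $(x_1,\dots,x_{k-1})$, keeping all other arrival times fixed. The rule applied to a value does not depend on smaller values. So the outcome changes only if $x_k$ is picked.

Let $x_k$ arrive at time $1-r$, and let $H$ index the larger values that arrive before it. The remaining larger values all arrive later with probability $r^{k-1-|H|}$. There are three ways for $x_k$ to be picked.
\begin{enumerate}
\item $H=\varnothing$ and $r\le u_k$.
\item $H=\{i\}$, $r\le s_i$, and $x_i$ was skipped. The last condition says $t_i<\theta_i$.
\item $H=\{i,j\}$ with $i<j$, $r\le w_i$, and both values were skipped. This says $t_i<\theta_i$ and $t_j<1-s_i$. Indeed, if $t_j>t_i$ these are the two conditions for skipping. If $t_j<t_i<\theta_i$, then both $t_j<\theta_j$ and $t_j<1-s_i$ hold automatically.
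\end{enumerate}
By \eqref{eq:adm}, these conditions on $t_i,t_j$ already imply arrival before time $1-r$. Integrating over $r$ gives $P_{k,H}$.

In each case, \eqref{eq:adm} also shows that without $x_k$ the next arrival would be picked, whatever its relative rank. If there is a next arrival, it is uniform among the remaining larger values. So the conditional expected loss is $m_{k,H}-x_k$.
\end{proof}

Define
\[
\phi=\theta s,\qquad \psi=\theta(1-s)w,\qquad \eta=\phi s,\qquad
c_k=\max\phi s^{k-2}+\frac{k-1}{2}\max\psi w^{k-3},
\]
where the maxima are over $[\rho,1]$.

\begin{lemma}\label{lem:relax}
We have
\begin{align*}
\Delta_2&=\tfrac12u_2^2(x_1-x_2)-\phi_1x_2,\\
\Delta_3&=\tfrac13u_3^3(m_2-x_3)+\tfrac12\eta_1(x_2-x_3)+\tfrac12\eta_2(x_1-x_3)-\psi_1x_3,\\
\Delta_k&\le\bigl(u_k^k/k+c_k\bigr)(m_{k-1}-x_k)\qquad(k\ge4).
\end{align*}
\end{lemma}

\begin{proof}
The first two lines are Lemma~\ref{lem:exact} written out. For $k\ge4$ every $m_{k,H}-x_k$ is nonnegative, so we may replace $P_{k,H}$ by its upper bound for sets of size $|H|$. There are $k-1$ singletons and $\binom{k-1}2$ pairs. Within each size, the average of $m_{k,H}$ is $m_{k-1}$.
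\end{proof}

\subsection{Fallback Beats Best-Only Pricing Curves}

We now fix the parameters. All functions given by tables are interpolated linearly. The function $\theta$ is
\[
\begin{array}{c|cccccccc}
x&\rho&.25&.30&.35&.40&.45&.50&.55\\
\theta&.900&.655&.559&.480&.420&.374&.337&.306\\\hline
x&.60&.65&.70&.75&.80&.85&.90&1\\
\theta&.263&.226&.186&.151&.113&.079&.045&0
\end{array}
\]
We call these sixteen points the \emph{grid}, and the intervals between them \emph{cells}. The functions $\phi,\psi$, and two auxiliary functions $\ell,\Lambda$, are given at five \emph{nodes}:
\[
\begin{array}{c|ccccc}
x&\rho&.55&.65&.75&1\\\hline
\phi&0&.083&.071&.0525&0\\
\psi&0&.038&.032&.0215&0\\
\ell&.169&.169&.1477&.114&0\\
\Lambda&0&.05&.05&.05&0
\end{array}
\]
They determine $s=\phi/\theta$ and $w=\psi/(\theta-\phi)$, extended to $x=1$ by continuity.

\begin{lemma}\label{lem:par}
These parameters satisfy \eqref{eq:adm}. Moreover, $x\theta(x)\le\ell(x)$, $\eta\le.0226$, $\psi+\eta/2\le\Lambda$, and
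\[
c_4\le.017,\quad c_5\le.005,\quad c_6\le.002,\quad c_7\le.001,\quad \sum_{k\ge8}c_k\le.0009.
\]
\end{lemma}

The next lemma removes all but the three largest values from the analysis. Let $V_3,\dots,V_8$ and $W_3$ be the functions in Table~\ref{tab:V}. Their slopes are non-decreasing, so they are convex.

\begin{table}[H]
\centering
\begin{tabular}{c|rrrrrrr}
$m$&$V_8$&$V_7$&$V_6$&$V_5$&$V_4$&$V_3$&$W_3$\\\hline
$\rho$&0&0&0&0&0&0&0\\
.40&35&54&92&192&545&889&1554\\
.45&50&73&124&245&663&1190&1891\\
.50&75&113&188&352&814&1559&2228\\
.55&115&171&278&504&1083&1982&2725\\
.60&180&256&400&699&1423&2543&3349\\
.65&287&385&569&936&1820&3193&4096\\
.70&464&601&828&1245&2275&3904&4898\\
.75&762&938&1221&1728&2813&4703&5795\\
.80&1269&1488&1828&2393&3564&5557&\\
.85&2152&2385&2754&3367&4564&6710&\\
.90&3752&3960&4293&4855&5974&8085&\\
1&10910&11032&11239&11592&12263&13291&
\end{tabular}
\caption{The functions $V_k$ and $W_3$, in units of $10^{-5}$.}\label{tab:V}
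\end{table}

\begin{lemma}\label{lem:tail}
If $n\ge3$, then $\sum_{k\ge4}\Delta_k\le V_4(m_3)$. Moreover, for $\rho\le x\le m\le1$,
\begin{align}
\bigl(\tfrac13u(x)^3+.0113\bigr)(m-x)+V_4\bigl(\tfrac{2m+x}3\bigr)&\le V_3(m),\label{eq:V3}\\
\bigl(\tfrac13u(x)^3+.05\bigr)(m-x)+V_4\bigl(\tfrac{2m+x}3\bigr)&\le W_3(m)\qquad\text{if }m\le.75.\label{eq:W3}
\end{align}
\end{lemma}

Lemmas~\ref{lem:par} and~\ref{lem:tail} are proved in Appendix~\ref{app:omit}. To pass from grid points to whole cells, we use the following bound.

\begin{lemma}\label{lem:cell}
Let $g$ and $h$ be convex on $[a,b]$, with $g$ non-decreasing, and let $p\ge b$. Then $f(x)=(p-x)g(x)+h(x)$ satisfies
\[
\max_{[a,b]}f\le\max\{f(a),f(b)\}+\tfrac14(b-a)\bigl(g(b)-g(a)\bigr).
\]
\end{lemma}

\begin{proof}
Replacing $g$ and $h$ by their chords can only increase $f$. The resulting quadratic exceeds its own chord by $(x-a)(b-x)\frac{g(b)-g(a)}{b-a}$.
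\end{proof}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg} with the above parameters has regret at most $0.169$.
\end{theorem}

\begin{proof}
If $n=1$, the regret is at most $\ell(x_1)\le\rho$. Otherwise, write $z,y,x$ for $x_1,x_2,x_3$, and let $m=(z+y)/2$. By Lemmas~\ref{lem:relax}--\ref{lem:tail}, the regret is at most $G$ if $n=2$, and at most $G+T$ if $n\ge3$, where
\begin{align*}
G&=\ell(z)-\phi(z)y+\tfrac12u(y)^2(z-y),\\
T&=-\psi(z)y+\Lambda(z)(y-x)+\tfrac12\eta(y)(z-x)+\tfrac13u(x)^3(m-x)+V_4\bigl(\tfrac{2m+x}3\bigr).
\end{align*}
For fixed $y$ and $x$, both $G$ and $G+T$ are convex in $z$ between consecutive nodes. It therefore suffices to bound them when $z=y$ and when $z$ is a node larger than $y$.

\medskip\noindent\emph{Case 1: $z=y$.} Here $G\le\ell(z)\le\rho$. Let $\chi=\phi+\psi$. By \eqref{eq:V3} and $\eta/2\le.0113$,
\[
G+T\le\ell(z)-\chi(z)z+V_3(z)+\Lambda(z)(z-\rho).
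\]
If $z\le.55$, put $\lambda=(z-\rho)/(.55-\rho)$. Then
\[
\chi(z)z-\Lambda(z)(z-\rho)=\lambda\bigl(.121z-.05(z-\rho)\bigr)\ge.121\rho\lambda\ge.02\lambda\ge V_3(z),
\]
where the last step uses the convexity of $V_3$. So $G+T\le\rho$.

If $z\ge.55$, then $\chi$ is decreasing, so $\ell(z)-\chi(z)z+V_3(z)$ is convex between nodes. It is at most $.133$ at each of the four nodes in this range. Also $\Lambda(z)(z-\rho)\le.03$. So $G+T\le.163$.

\medskip\noindent\emph{Case 2: $z\in\{.55,.65,.75\}$.} We have $\Lambda(z)(y-x)=.05(m-x)-.025(z-y)$. By \eqref{eq:W3}, both $G$ and $G+T$ are at most
\[
B_z(y):=G+\max\bigl\{0,\;W_3(m)-\psi(z)y-.025(z-y)+\tfrac12\eta(y)(z-\rho)\bigr\}.
\]

\noindent\emph{Case 3: $z=1$.} Now $\ell,\phi,\psi,\Lambda$ vanish at $z$, and $1-x=(m-x)+(1-y)/2$. By \eqref{eq:V3}, both $G$ and $G+T$ are at most
\[
B_1(y):=\bigl(\tfrac12u(y)^2+.00565\bigr)(1-y)+V_3(m).
\]

It remains to bound these four functions of one variable. Table~\ref{tab:B} lists their values on the grid.

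\begin{table}[H]
\centering
\begin{tabular}{c|rrrr||c|rrr}
$y$&$B_{.55}$&$B_{.65}$&$B_{.75}$&$B_1$&$y$&$B_{.65}$&$B_{.75}$&$B_1$\\\hline
$\rho$&15688&13811&10943&3255&.60&14088&15811&16647\\
.25&16611&15478&13518&7756&.65&12708&14882&16816\\
.30&16842&16303&14950&10396&.70&&13694&16819\\
.35&16822&16777&16038&12704&.75&&12176&16549\\
.40&16383&16852&16665&14335&.80&&&16066\\
.45&15584&16520&16839&15391&.85&&&15834\\
.50&14595&15950&16741&15975&.90&&&15305\\
.55&13399&15154&16397&16222&1&&&13291
\end{tabular}
\caption{The values $B_z(y)$ for $y\le z$, rounded up, in units of $10^{-5}$.}\label{tab:B}
\end{table}

On each cell $\eta=\phi^2/\theta$ is convex, so Lemma~\ref{lem:cell} applies to $B_z$ with $p=z$ and $g=u^2/2$. On cells of width $.05$, the correction term is less than $.00048$ and the endpoint values are at most $.16852$. On the first and last cells, the correction is less than $.00111$ and the endpoint values are at most $.16611$. Hence $B_z(y)\le.169$ for all $y\le z$.
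\end{proof}

\section{Regret Lower Bound for General Algorithms}\label{sec:lower}

\begin{theorem}
Every algorithm has regret greater than $0.155$.
\end{theorem}

We compute the smallest expected regret of an oblivious algorithm on the following random instance.

\begin{example}
Let $b=.63$, $c=.47$ and $d=.35$. The instance is the set $X$ with probability $q_X/2.31$, where
\[
\begin{array}{c|cccccc}
X&\{1,b,c,d\}&\{b,c,d\}&\{b,d\}&\{c,d\}&\{c\}&\{d\}\\\hline
q_X&1&.4&.12&.3&.14&.35
\end{array}
\]
and $q_X=0$ for all other sets.
\end{example}

\begin{proof}
Suppose that the set $S$ has arrived, at given times, and that time $r$ remains. The joint density of this history and of the instance $X\supseteq S$ is proportional to $q_Xr^{|X|-|S|}$. With this weighting, picking the current value $v\in S$ costs
\[
A_{S,v}(r)=\sum_{X\supseteq S}q_Xr^{|X|-|S|}(\max X-v).
\]
Let $L_S(r)$ be the least weighted regret attainable after skipping all of $S$. Picking the value $1$ costs nothing. So for $S\subseteq\{b,c,d\}$, conditioning on the next arrival gives
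\begin{equation}\label{eq:dp}
L_S(r)=q_S\max S+\sum_{v\in\{b,c,d\}\setminus S}\int_0^r\min\{A_{S\cup\{v\},v}(\tau),\,L_{S\cup\{v\}}(\tau)\}\,d\tau,
\end{equation}
where the first term is $0$ for $S=\varnothing$. The optimal expected regret is $L_\varnothing(1)/2.31$. In particular, $L_{bcd}=.252$.

We claim that in each of the twelve minima, $A$ is the smaller term up to a single switching point and $L$ is the smaller term after it. The functions $A$ and the switching points, rounded to three decimals, are as follows.
\[
\begin{array}{cc|l|c||cc|l|c}
S&v&A_{S,v}&\text{switch}&S&v&A_{S,v}&\text{switch}\\\hline
bcd&b&.37r&.681&bd&d&.0336+.112r+.65r^2&.274\\
bcd&c&.064+.53r&.355&cd&c&.064r+.53r^2&.553\\
bcd&d&.112+.65r&.215&cd&d&.036+.112r+.65r^2&.370\\
bc&b&.37r^2&.615&b&b&.37r^3&.766\\
bc&c&.064r+.53r^2&.232&c&c&.064r^2+.53r^3&.680\\
bd&b&.37r^2&.820&d&d&.0696r+.112r^2+.65r^3&.554
\end{array}
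\]
For $|S|=3$ the claim is clear. For $v=b$ we have $A=.37r^{4-|S|}$, while $L_S/r^{4-|S|}$ is non-increasing by induction on \eqref{eq:dp}.

In the other cases $A-L$ is negative just to the right of $0$, so it suffices to show that it is convex. For $|S|=2$ we have $A''\ge1.06$ and $L''\le.65$. Thus, for every $v$ and $|S|=2$, the difference $A-L$ is non-decreasing after the switch, and so $\min\{A,L\}$ has derivative at most $A'$. This gives $L_c''\le.112+2.04r\le A_{c,c}''$ and $L_d''\le.064+1.8r\le A_{d,d}''$ almost everywhere, which proves the claim.

We can now integrate \eqref{eq:dp}. With constants rounded for display, and $(\cdot)_+$ denoting the positive part,
\begin{align*}
L_{bc}&=.252r-.01508+.325(.215-r)_+^2,\\
L_{bd}&=.252r+.04226+.265(.355-r)_+^2,\\
L_{cd}&=.252r+.05518+.185(.681-r)_+^2.
\end{align*}
To the right of their own switching points, the next three functions are
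\begin{align*}
L_b&=.252r^2+.02718r-.00248,\\
L_c&=.252r^2+.04011r+.05225-.0617(.681-r)_+^3,\\
L_d&=.252r^2+.09744r+.04187-.0617(.681-r)_+^3+.1775(.820-r)_+^2-.1233(.820-r)_+^3.
\end{align*}
The integrals $\int_0^1\min\{A_{v,v},L_v\}$ for $v=b,c,d$ therefore exceed $.0831$, $.1201$ and $.1554$, respectively. Hence every oblivious algorithm has expected regret at least $.3586/2.31>.1552$.

Finally, by Lemma~\ref{lem:pad} with $k=4$, an algorithm that knows $n$ has regret at least $.1552-6/n$ on some instance of size $n$. Letting $n\to\infty$ proves the theorem.
\end{proof}

\appendix

\section{Further Results: Approximating the Optimal Regret}\label{app:lp}

The definition of $R^*$ involves unboundedly many candidates with real values. We show that a finite game approximates it, with an explicit error.

Fix an integer $N\ge2$. Let $k=\lceil N\ln N\rceil$, $n=Nk^2$ and $Z=\{0,1/N,\dots,1\}$. Consider the linear program with a variable $p(y_1,\dots,y_i)\ge0$ for each sequence over $Z$ of length $1\le i\le n$. It minimizes $R$ subject to the following constraints for all $\vec y\in Z^n$, where $\pi$ ranges over the permutations of $\{1,\dots,n\}$:
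\[
\sum_{i=1}^np(y_1,\dots,y_i)\le1,\qquad
\max_iy_i-\frac1{n!}\sum_\pi\sum_{i=1}^ny_{\pi(i)}\,p(y_{\pi(1)},\dots,y_{\pi(i)})\le R.
\]
Let $R_N$ be its value.

\begin{theorem}
We have $R_N\le R^*\le R_N+4/N$. An optimal solution of the program yields an oblivious algorithm with regret at most $R^*+4/N$.
\end{theorem}

\begin{proof}
Read $p(y_1,\dots,y_i)$ as the probability of picking the $i$-th arrival when the input begins with $y_1,\dots,y_i$. Every algorithm defines such a $p$. Conversely, a feasible $p$ is realized by picking the $i$-th arrival, if it is reached, with probability $p(y_1,\dots,y_i)/(1-\sum_{j<i}p(y_1,\dots,y_j))$. So $R_N$ is the optimal regret for $n$ values from $Z$, and $R_N\le R^*$.

By Lemma~\ref{lem:pad}, some oblivious algorithm $\mathcal A$ has regret at most $R_N+1/(2N)$ on at most $k$ values from $Z$. Given an arbitrary instance, skip all values that arrive before time $1/N$. Afterwards, keep only the values that beat all of these. Round the kept values down to $Z$, and run $\mathcal A$ on them with the time interval $[1/N,1]$ rescaled to $[0,1]$.

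The kept values are $x_1,\dots,x_J$ for a random $J$. We have $\Pr[J=0]=1/N$ and $\Pr[J>k]\le(1-1/N)^k\le1/N$. Conditioned on $J$, their arrival times are independent and uniform on $[1/N,1]$. So when $1\le J\le k$, the conditional regret is at most $R_N+1/(2N)$, plus $1/N$ for the rounding. The total regret is at most $R_N+4/N$.
\end{proof}

\section{Omitted Proofs in Section~\ref{sec:main}}\label{app:omit}

\subsection{Proof of Lemma~\ref{lem:par}}

On each cell, $\theta,\phi,\psi$ are linear. So $s$ and $w$ are monotone there, and $\phi s^j=\phi^{j+1}/\theta^j$ and $\psi w^j=\psi^{j+1}/(\theta-\phi)^j$ are convex. All their maxima are thus attained on the grid. We find $s\le.47$, $w\le.36$, and the following upper bounds, in units of $10^{-6}$:
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
\max\phi s^j&22544&7008&2260&996&465\\
\max\psi w^j&6607&1364&396&142&
\end{array}
\]
These give the bounds on $\eta$ and on $c_4,\dots,c_7$. For $k\ge7$ we have $c_{k+1}\le.47c_k$, so $\sum_{k\ge8}c_k\le.0009$. The inequality $\psi+\eta/2\le\Lambda$ holds on the grid, and hence everywhere by convexity.

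Next, $\psi\le.46\phi$ gives $w\le.46s/(1-s)\le s$. On $[\rho,.35]$ we have $s\le.1\le u$, and on $[.35,1]$ we have $s\le.47\le u$. This proves \eqref{eq:adm}.

Finally, on a cell $[a,b]$ the function $x\theta(x)$ exceeds its chord by at most $\frac14(b-a)(\theta(a)-\theta(b))$. For every cell but the last, $\ell(x)-x\theta(x)$ is at least this amount at both endpoints. On the last cell, $x\theta(x)\le.45(1-x)\le\ell(x)$. \qed

\subsection{Proof of Lemma~\ref{lem:tail}}

\paragraph{The terms $k\ge8$.} The averages $m_k$ are non-increasing. So for $n\ge7$, Lemma~\ref{lem:relax} gives $\sum_{k\ge8}\Delta_k\le S(m_7)$, where
\[
S(m)=.0009(m-\rho)+\sum_{k\ge8}\frac1k\max_{\rho\le x\le1}(m-x)_+\,u(x)^k.
\]
The function $S$ is convex and $S(\rho)=0$. To prove $S\le V_8$, it suffices to check the other rows of Table~\ref{tab:V}.

Suppose that $u(x)\le\alpha+\beta x$, and let $\mu=\alpha+\beta m\le1$. By the AM--GM inequality, the $k$-th summand is at most
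\[
\frac{\mu^{k+1}}{\beta k}\cdot\frac{k^k}{(k+1)^{k+1}}\le\frac{.39}{\beta}\cdot\frac{\mu^{k+1}}{k(k+1)}\qquad(k\ge8).
\]
The numbers $F_k=\mu^{k+1}/(k(k+1-k\mu))$ satisfy
\[
F_k-\frac{\mu^{k+1}}{k(k+1)}=\frac{\mu^{k+2}}{(k+1)(k+1-k\mu)}\ge F_{k+1}.
\]
Telescoping gives
\[
S(m)\le.0009(m-\rho)+\frac{.39}{\beta}\cdot\frac{\mu^9}{8(9-8\mu)}.
\]
The lines $.29+.75x$ and $.55+.45x$ both lie above $u$, as one checks on the grid. Using the first for $m\le.9$ and the second for $m=1$ gives the column $V_8$.

\paragraph{The terms $k\le7$.} Let $(\bar c_4,\bar c_5,\bar c_6,\bar c_7)=(.017,.005,.002,.001)$. We show that for $k=7,6,5,4$ and $\rho\le x\le m\le1$,
\begin{equation}\label{eq:rec}
f(m,x):=\Bigl(\frac{u(x)^k}{k}+\bar c_k\Bigr)(m-x)+V_{k+1}\Bigl(m-\frac{m-x}{k}\Bigr)\le V_k(m).
\end{equation}
Since $m_k=m_{k-1}-(m_{k-1}-x_k)/k$ and the $V_k$ are nonnegative, this implies $\sum_{k\ge4}\Delta_k\le V_4(m_3)$ for every $n\ge3$. Inequalities \eqref{eq:V3} and \eqref{eq:W3} have the same form, with $k=3$ and the constants $.0113$ and $.05$, and the argument below covers them too.

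For fixed $x$, the function $f(m,x)$ is convex in $m$. At $m=x$ it equals $V_{k+1}(x)\le V_k(x)$. As $V_k$ is linear between rows of Table~\ref{tab:V}, it suffices to prove \eqref{eq:rec} when $m$ is one of these rows.

For such $m$, the interval $[\rho,m]$ is a union of cells, and $u^k$ is convex and increasing on each. By Lemma~\ref{lem:cell}, it suffices to have
\begin{equation}\label{eq:check}
\max\{f(m,a),f(m,b)\}+\frac{(b-a)\bigl(u(b)^k-u(a)^k\bigr)}{4k}\le V_k(m)
\end{equation}
for every cell $[a,b]\subseteq[\rho,m]$. These are finitely many inequalities between rational numbers. Each column of Table~\ref{tab:V} after the first is obtained by taking the largest left-hand side of \eqref{eq:check} and rounding it upward, by slightly more where convexity requires it.

For example, take $k=4$ and $m=.7$, in units of $10^{-5}$. The three largest values of $f$ on the grid are $2176.2$, $2261.6$ and $2242.1$, at $x=.40,.45,.50$. The largest left-hand side of \eqref{eq:check} occurs on the cell $[.40,.45]$, where the correction is less than $12.7$. It is therefore below the entry $V_4(.7)=2275$. \qed

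\end{document}
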